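# The two-player Honey-Bee game is PSPACE-complete on trees: a dichotomy for minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischer and Woeginger proved that two-player Honey-Bee is PSPACE-complete on arbitrary graphs and NP-hard on series-parallel graphs. We prove that, with four colors, it is PSPACE-complete already on spiders, the trees with at most one vertex of degree greater than two. Conversely, for any fixed number of colors it is solvable in polynomial time on every minor-closed class that omits a spider. We also prove PSPACE-completeness on hexagonal boards. On series-parallel graphs and on boards with holes, PSPACE-completeness persists when players are not obliged to gain territory.

## 1. Introduction

### The game

We use the rules of Fleischer and Woeginger [1]. There are $k$ colors. The board is a connected vertex-colored graph with an odd number of vertices, and the coloring need not be proper. Players A and B initially own distinct vertices $a_0$ and $b_0$. They alternately call colors, with A moving first.

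A player who calls $c$ captures every free vertex joined to his territory by a path of free vertices of color $c$. A player wins when he owns more than half of the vertices.

A color is *gaining* if calling it would capture a vertex. Calls are restricted by three rules.

* **R1.** A player may not call the opponent's last color.
* **R2.** A player may not call his own last color.
* **R3.** A player must call a gaining color, unless R1 and R2 prevent this.

A color allowed by R1 and R2 is *admissible*. At the start, the colors of $a_0$ and $b_0$ count as the players' last calls. The problem $\mathrm{HB}_k$ asks whether A can force a win.

### Previous results

The best results I know for the two-player game are those of [1], whose arXiv version supplies our rules and theorem numbers. The game is trivial for $k=3$. For $k\ge4$ it is

* PSPACE-complete on arbitrary graphs [1, Theorem 4.4];
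* NP-hard on series-parallel graphs [1, Theorem 4.3], where membership in NP is left open.

The same paper states a polynomial algorithm for outerplanar graphs, which we discuss below. The later work that I know of concerns one-player flooding games; see, for example, [4, 5, 6].

### New results

A *spider* is a tree with at most one vertex of degree greater than two.

**Theorem 1.** Fix $k\ge4$ and a minor-closed graph class $\mathcal G$.

(a) If $\mathcal G$ contains all spiders, then $\mathrm{HB}_k$ is PSPACE-complete on $\mathcal G$.

(b) Otherwise, $\mathrm{HB}_k$ is solvable in polynomial time on $\mathcal G$.

Part (a) strengthens both hardness theorems of [1]. It also shows that the series-parallel case is not in NP unless NP = PSPACE.

**Theorem 2.** For each fixed $k\ge4$, $\mathrm{HB}_k$ is PSPACE-complete on trees of maximum degree three. It is also PSPACE-complete on full $n\times n$ hexagonal or square boards, with the players starting in opposite corners.

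The informal description of the original game in [1] has only R1 and R2, and allows boards with holes. We settle this version too. Without R3, an infinite play is a win for neither player.

**Theorem 3.** For each fixed $k\ge4$, the game without R3 is PSPACE-complete on series-parallel graphs, and on hexagonal or square boards with holes.

We borrow two devices from [1]: paths that test for subsequences, and large monochromatic "honey pots". The concentric rings in Section 5 follow Clifford, Jalsenius, Montanaro and Sach [2]. The new step in the reduction is to implement quantifier alternation through blocking alone, with no edges between the players' parts of the board.

### The outerplanar claim in [1]

Trees are outerplanar. Hence, unless P = PSPACE, the polynomial bound of [1, Theorem 4.2] cannot hold under R1–R3. Its proof disregards free vertices that only one player can still reach. Under R3 such vertices matter, as the following example shows.

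Use colors $0,1,s,t$. Let A be on move, with A's last call $0$ and B's last call $s$. Join the territories by the path

$$\text{A's territory}\;-\;s\;-\;\text{pot of color }0\;-\;t\;-\;\text{B's territory},$$

where the pot contains a majority of the vertices. Attach a leaf of color $1$ to A's territory.

* If A already owns the leaf, he has no admissible gaining color and may call $t$. Then B gains nothing, A calls $s$, B must call $t$, and A takes the pot.
* If the leaf is free, A must call $1$. Then B calls $t$, A must call $s$, and B takes the pot.

Thus a leaf that B can never reach decides the winner. This objection concerns only the game with R3.

### Membership in PSPACE

A position consists of the two territories, the last two calls, and the player to move. At most $2k^2$ positions share a pair of territories. They form a finite game whose exits lead to positions with fewer free vertices. Evaluate the exits recursively and then solve this finite game. The recursion depth is at most the number of vertices, so polynomial space suffices, with or without R3.

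## 2. Races against a clock

Our graphs use four colors $0,1,s,t$. Any further colors appear on no vertex, but the proofs allow the players to call them.

Write $u\preceq w$ if the word $u$ is a subsequence of $w$. For words $w_j$ not containing $s$, put

$$\langle w_1,\dots,w_r\rangle=w_1\,s\,w_2\,s\cdots w_r\,s.$$

We call $w_j$ the $j$-th *block*. If $\delta$ contains no $s$, then

$$\langle w_1,\dots,w_r\rangle\preceq\langle\gamma_1,\dots,\gamma_r\rangle\,\delta
\iff w_j\preceq\gamma_j\text{ for all }j, \tag{1}$$

because the $r$ occurrences of $s$ must be matched in order.

### The clock

An *$N$-race* is an instance consisting of three disjoint parts.

* The **pot** is a monochromatic component of color $t$ containing more than half of all vertices.
* The **clock** is a pendant path attached to the pot. Its far end is $b_0$, of color $t$. Its other vertices, read from $b_0$ towards the pot, spell $(st)^Ns$.
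* **A's side** contains $a_0$, of color $s$. It is such that A must call $s$ at least $N$ times before he can take the pot.

Whoever takes the pot wins, and nobody wins earlier.

B always has exactly one gaining color. We call B *eager* if he calls that color whenever it is admissible. His other moves are *waits*. Under R3, B must be eager.

An eager B waits exactly when A has just called B's gaining color. By R2, this cannot happen twice in a row. So at every wait the last two calls are $s$ and $t$, in some order. Consequently a wait is never $s$ or $t$, and both $0$ and $1$ are legal waits.

**Lemma 4.** Suppose B is eager in an $N$-race, with or without R3. Then the game ends. If A wins, his sequence of calls is $\langle\gamma_1,\dots,\gamma_N\rangle\delta$, where $\delta$ contains no $s$, and the following hold.

1. Each $\gamma_j$ has one of the forms $yz$, $yt$, $ytu$, where $y,z,u$ are colors and $z,u\ne t$. In the third form, B waits immediately before A calls $u$.
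2. If $\gamma_j$ does not end in $t$, then B waits immediately after A's $j$-th call of $s$.
3. If $01\preceq\gamma_j$ or $10\preceq\gamma_j$, then $\gamma_j$ begins with $0$ or $1$, respectively, and does not end in $t$.

*Proof.* A's first call is not $s$, so B's first call is $s$. For $1\le j\le N$, let *period $j$* consist of the moves after B's $j$-th call of $s$, up to and including his next one.

The table lists all possible periods. Each pair is a call of A followed by B's reply, and $\bullet$ denotes a wait. Here $z,u\notin\{s,t\}$ and $y\ne s$.

| Type | Moves |
|---|---|
| I | $(z,t)\ (s,\bullet)\ (y,s)$ |
| II | $(t,\bullet)\ (s,t)\ (y,s)$ |
| III | $(t,\bullet)\ (u,t)\ (s,\bullet)\ (y,s)$ |
| IV | $(z,t)\ (y,s)$ |
| V | $(t,\bullet)\ (u,t)\ (y,s)$ |

To see that the list is complete, note that A's first call in a period is not $s$. B needs to call $t$ and then $s$, and A can block each of these at most once. If A calls $s$ just before B's $t$, then R2 prevents him from blocking B's $s$. A period may be cut short by A's victory.

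After period $N$, B is adjacent to the pot, and A's next call is not $s$. Suppose this call does not win. If it is not $t$, B takes the pot. If it is $t$, then B waits, A cannot repeat $t$, and B takes the pot on his following move. So the game ends.

A calls $s$ at most once per period, and needs $N$ such calls. If he wins, all $N$ periods therefore have type I, II or III. The block $\gamma_j$ consists of A's last call before period $j$, followed by his calls in that period that precede $s$. Statements 1 and 2 can now be read from the table. Each of the three forms has at most two letters other than $t$, which gives statement 3. ∎

### Encoding a formula

We reduce from deciding the truth of

$$\Phi=\exists x_1\forall x_2\cdots\exists x_{2m-1}\forall x_{2m}\ \bigvee_{D\in\mathcal D}D,$$

where each *term* $D$ is a conjunction of literals. This problem is PSPACE-complete: negate a quantified CNF formula [7] and insert dummy variables. We may assume that $\mathcal D\ne\emptyset$ and that no term contains complementary literals.

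For a term $D$, define

$$d_j=\begin{cases}10&\text{if }x_j\in D,\\ 01&\text{if }\neg x_j\in D,\\ 0&\text{otherwise,}\end{cases}
\qquad
Q(D)=\langle0\rangle\prod_{i=1}^{m}\langle t,\ d_{2i-1},\ t,\ 01,\ d_{2i}\rangle .$$

We also use this definition for the empty term $\emptyset$. The word $Q(D)$ has $5m+1$ blocks and at most $13m+2$ letters. Block $5i-2$ represents $x_{2i-1}$, block $5i$ is $01$, and block $5i+1$ represents $x_{2i}$.

For a bit $v$, write $\bar v=1-v$. An assignment $(v_j)$ satisfies $D$ exactly when $d_j\preceq v_j\bar v_j$ for all $j$.

Suppose $\Phi$ is false, and fix a winning strategy for its universal player. We define a strategy $\sigma$ for B. Let $\gamma_1,\gamma_2,\dots$ be the blocks of A's calls. Set $v_{2i-1}=1$ if $\gamma_{5i-2}$ begins with $1$, and $v_{2i-1}=0$ otherwise. Let $v_{2i}$ be the universal player's reply to $v_1,\dots,v_{2i-1}$.

> **Strategy $\sigma$.** Be eager. At a wait immediately after A's $(5i)$-th call of $s$, where $1\le i\le m$, call $\bar v_{2i}$. At every other wait, call $1$.

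**Lemma 5.** Let $\Phi$ be false and $N\ge5m+1$. If A wins an $N$-race against $\sigma$, then no $D\in\mathcal D$ satisfies $Q(D)\preceq\langle\gamma_1,\dots,\gamma_{5m+1}\rangle$.

*Proof.* Suppose $D$ does. By (1), $01\preceq\gamma_{5i}$ for every $i\le m$. By Lemma 4(3) and (2), B waits after A's $(5i)$-th call of $s$. He calls $\bar v_{2i}$, so by R1 the block $\gamma_{5i+1}$ does not begin with $\bar v_{2i}$.

Consider a literal of $D$ on the variable $x_j$. By (1) and Lemma 4(3), A's block for $x_j$ begins with the bit that satisfies this literal. For odd $j$, that bit is $v_j$ by definition. For even $j$, it is $v_j$ by the previous paragraph. Thus $(v_j)$ satisfies $D$, contradicting the choice of the universal strategy. ∎

## 3. Spiders: proof of Theorem 1(a)

### Construction

Put $T=13m+4$ and $N=5m+T+4$. Define the words

$$\begin{aligned}
M&=Q(\emptyset)\,\langle t\rangle\,\langle0t\rangle^T\,\langle0,\ 10\rangle,\\
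L_D&=Q(D)\,\langle t\rangle\,\langle0\rangle^T\,0t &&(D\in\mathcal D),\\
H_c&=\langle0\rangle\,\langle c\rangle^N &&(c\in\{0,1\}).
\end{aligned}$$

They contain $N$, $N-2$ and $N+1$ occurrences of $s$, respectively. All begin with $0s$, and none has two equal consecutive letters.

For each word, take a path from $a_0$ whose vertices after $a_0$ spell that word. We call it a *route*. The routes share $a_0$ and the next two vertices, and are otherwise disjoint. The last shared vertex, of color $s$, is the *hub*.

Extend route $M$ by a path of color $t$, the pot, and then by the clock. Give the pot one more vertex than the rest of the graph. The result is an $N$-race on a spider of odd order, and it can be built in polynomial time.

Until the pot is taken, A owns on each route exactly the longest prefix that is a subsequence of his calls. A route *shows* $c$ if its first free vertex has color $c$. We use the following fact.

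> **(H)** Suppose A owns the hub and has just called $s$ for the $j$-th time, where $j\le N$. Then $H_c$ shows $c$ until A next calls $c$.

Indeed, $H_c$ is not yet exhausted, and it cannot show $s$ directly after a call of $s$.

The idea is that A must block B with $t$ in block $N-1$. Rule R3 will allow this only if some route $L_D$ shows its final letter.

### If $\Phi$ is true, A wins

A plays the following blocks, each followed by $s$. In the table, $y$ means any currently admissible color in $\{0,1\}$.

| Block number | Block of $M$ | A plays |
|---|---|---|
| $1$ | $0$ | $01$ |
| $5i-3,\ 5i-1$, and $5m+2$ | $t$ | $yt$ |
| $5i-2$ | $0$ | $v_{2i-1}\bar v_{2i-1}$ |
| $5i$ | $01$ | $01$ |
| $5i+1$ | $0$ | $y\bar y$, and he sets $v_{2i}=y$ |
| $5m+3,\dots,N-2$ | $0t$ | $0t$ |
| $N-1$ | $0$ | $0t$ |
| $N$ | $10$ | $10$ |

He chooses $v_{2i-1}$ by a winning existential strategy for $\Phi$. The resulting assignment therefore satisfies some term $D$.

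*The calls are admissible.* The very first call, $0$, is admissible. B is eager, and each period has type I or II, so the second letter of each block and the following $s$ are admissible.

At the start of a later block, A's last call is $s$, so at least one of $0,1$ is admissible. If the preceding block ended in $t$, then B has just called $t$ (type II), so both are admissible. Every block after the first whose initial letter is prescribed follows a block ending in $t$.

*The calls obey R3.* In block 1, the call $0$ gains. B then calls $s$, which is A's only gaining color, so A may call $1$. All later calls of $0$ and $1$ gain by (H).

Each block played contains the corresponding block of $M$ as a subsequence. Hence every call of $s$ gains on route $M$. So does every call of $t$, except the one in block $N-1$.

The first $N-2$ blocks played also contain the corresponding blocks of $L_D$, since $D$ is satisfied. After the $0$ of block $N-1$, route $L_D$ therefore shows its final $t$. So this call of $t$ gains too.

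After A's $N$-th call of $s$, he owns all of route $M$. B waits, and A calls $t$ and takes the pot.

### If $\Phi$ is false, B wins

Let B follow $\sigma$. By Lemma 4 the game ends. Suppose that A wins. Then he has traversed route $M$, so by Lemma 4 and (1), each $\gamma_j$ contains the $j$-th block of $M$ as a subsequence.

**Step 1: $\gamma_{N-1}=0t$.** Since $10\preceq\gamma_N$, the block $\gamma_N$ begins with $1$. If B had waited just before it, he would have called $1$, making this impossible. By Lemma 4(2), $\gamma_{N-1}$ ends in $t$. It also contains $0$, so Lemma 4(1) gives $\gamma_{N-1}=0t$.

Call the moment just before this $t$ *critical*.

**Step 2: at the critical moment, some route $L_D$ shows $t$.** The last two calls are A's $0$ and B's $s$. So color $1$ is admissible, and it is gaining by (H). By R3, A's call $t$ must be gaining too. Route $M$ shows $s$, and the routes $H_c$ contain no $t$. Hence some $L_D$ shows $t$. Fix this $D$.

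**Step 3: this $t$ is the last letter of $L_D$.** Each of the $T$ blocks $\gamma_{5m+3},\dots,\gamma_{N-2}$ contains $0t$ as a subsequence, and so equals $0t$ or $0tu$. In the latter case, B waited with $1$ just before $u$, so $u\ne1$. Thus A never calls $1$ between the start of block $5m+3$ and the critical moment.

During this interval $L_D$ never shows $1$, since otherwise it would still show $1$ at the critical moment. Nor is it exhausted. So at the start of each of these $T$ blocks, it shows one of $0,t,s$. A calls all three colors in that block and its closing $s$, and therefore gains a vertex of $L_D$.

At the critical moment A thus owns at least the first $T\ge|Q(D)\langle t\rangle|$ letters of $L_D$. The only $t$ after that prefix is the last letter.

**Step 4.** It follows that

$$Q(D)\,\langle t\rangle\,\langle0\rangle^T\preceq\langle\gamma_1,\dots,\gamma_{N-2}\rangle\,0.$$

Both sides contain exactly $N-2$ occurrences of $s$. By (1), $Q(D)\preceq\langle\gamma_1,\dots,\gamma_{5m+1}\rangle$, contradicting Lemma 5.

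This proves Theorem 1(a). ∎

## 4. Series-parallel graphs without R3

We prove the first assertion of Theorem 3. Put $N=5m+1$. For each $D\in\mathcal D$, take a route from $a_0$ spelling $Q(D)$. As before, the routes coincide up to the hub.

Replace every vertex of color $t$ on these routes by two *twins*, colored $0$ and $1$, each adjacent to both of its neighbors. Join the ends of all routes to one end of the pot, and attach the clock to its other end. The pot is again a path with one more vertex than the rest of the graph.

This graph is series-parallel with terminals $a_0,b_0$, and it is an $N$-race.

**If $\Phi$ is false,** B follows $\sigma$, and the game ends. If A wins, he has traversed the route of some term $D$ using exactly $N$ calls of $s$. By (1), all the blocks $01$ and $d_j$ of $Q(D)$ are subsequences of the corresponding blocks of his calls. These are the only blocks used in the proof of Lemma 5, so we obtain the same contradiction. Hence B wins.

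**If $\Phi$ is true,** we must allow for a B who is not eager. A follows the plan

$$\langle0\rangle\prod_{i=1}^m\langle *,\ v_{2i-1}\bar v_{2i-1},\ *,\ 01,\ y_i\bar y_i\rangle .$$

Each $*$ and each $y_i$ is a *flexible* letter, for which A takes any admissible color in $\{0,1\}$. All other letters, including $\bar y_i$, are *fixed*. He sets $v_{2i}=y_i$ and chooses $v_{2i-1}$ by a winning existential strategy. He may insert extra calls between planned calls, which can only enlarge his territory.

Let $p$ count B's gaining moves. B needs $2N+2$ of them to take the pot, and each odd-numbered one is a call of $s$.

*(i) After a planned call $c$, A can make the next planned call $c'$, if it is fixed, while $p$ increases by at most one.*

We have $c\ne c'$ and $c,c'\ne t$. If B's reply is not $c'$, A calls $c'$ at once. Otherwise A inserts one call. B cannot repeat $c'$, and A then calls it.

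If B's call $c'$ gained nothing, any admissible inserted call will do. If it gained, then $c'=s$ and B next needs $t$. In that case A inserts $t$, so that B's second move gains nothing.

*(ii) If $p\le2r$ when A makes his $r$-th planned call of $s$, he can make a following flexible call with $p\le2r$.*

B's reply is not $s$, so it cannot raise $p$ to $2r+1$. One of $0,1$ is then admissible.

A opens with $0$, and by (i) makes his first planned call of $s$ with $p\le1$. Now suppose that $p\le2r$ after $r$ planned blocks, each including its closing $s$. By (i) and (ii):

* a pair of blocks $\langle *,v\bar v\rangle$ has four fixed letters, and is completed with $p\le2(r+2)$;
* a block $\langle y_i\bar y_i\rangle$ has two fixed letters, and is completed with $p\le2(r+1)$.

By induction, A completes the plan with $p\le2N$. The assignment satisfies some term, so he has traversed its route and is adjacent to the pot.

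B's next call is not $s$, so still $p\le2N$. If it is not $t$, A takes the pot. If it is $t$, A makes any admissible call. B then cannot call $t$, and A takes the pot on his next move. ∎

## 5. Bounded degree and boards

Suppose that the start vertices are singleton monochromatic components. Then components are always captured whole. The legal plays depend only on the *component graph*, obtained by contracting all monochromatic components. We may therefore reshape components freely, provided that the pot keeps its majority and the order stays odd.

We represent both kinds of board by subsets of $\mathbb Z^2$. Square cells are adjacent when their difference is $\pm(1,0)$ or $\pm(0,1)$. Hexagonal cells are also adjacent when it is $\pm(1,-1)$.

**Proof of Theorem 2.** For maximum degree three, replace the hub in Section 3 by a path of color $s$, with one leg attached to each vertex. Enlarge the pot accordingly.

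For full boards, let $R$ be the number of non-pot vertices of the spider, and contract the pot. Represent the inner vertices of the $a_0$–$b_0$ path by consecutive vertical stripes of their colors. The hub stripe has width $2R+1$, and every other non-pot stripe has width $2$. If these widths sum to $r$, give the pot stripe width $r+1$. Give all stripes height $2r+1$.

Recolor two opposite corner cells to represent $a_0$ in the first stripe and $b_0$ in the last.

Represent each remaining leg, with $\ell$ vertices, by a square of side $2\ell-1$ inside the hub stripe. Color its $\ell$ concentric rings, from outside to inside, with the colors of the leg. These legs have at most $R$ vertices in total, so the squares fit one above another with a one-cell margin around each.

Under either adjacency, each ring is connected. It touches only the neighboring rings and, if it is outermost, the hub. So the component graph is that of the spider. The board has odd order and polynomial size, and the pot is a majority. ∎

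**Proof of the board assertion of Theorem 3.** Draw the hub of Section 4 as a vertical bar. Attach one horizontal strip of height two for each route, with empty rows between the strips. Each letter after the hub occupies one column of its strip. A twin pair is a column with one cell of each color.

Stretch the final $s$ of each route so that all strips end in the same column. There they meet a large rectangle of color $t$, the pot. Attach $a_0$ and its neighbor as a row to the left of the hub, and the clock as a row to the right of the pot. Make the pot a majority, adding one cell to it if needed for parity.

The component graph is that of Section 4, with an extra edge inside each twin pair. These edges have no effect, because A owns the twins' common predecessor before he owns either twin. ∎

## 6. Excluding a spider: proof of Theorem 1(b)

Let $S_h$ be the spider with $h$ legs of $h$ vertices each. Every spider is a subgraph of some $S_h$. So we may fix $h\ge2$ such that no graph in $\mathcal G$ has an $S_h$ minor. We show that only polynomially many positions are reachable.

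Contract every monochromatic component of the input graph minus $\{a_0,b_0\}$, and record its size as a weight. Call the resulting graph $G$. Let $n=|V(G)|\ge2$ and $U=V(G)\setminus\{a_0,b_0\}$.

The graph $G[U]$ is properly colored, so a move captures exactly the free neighbors of the territory that have the called color. Since $G$ has no $S_h$ minor, we have:

> **(S)** If $W$ is a connected vertex set, then $G-W$ does not contain $h$ disjoint $h$-vertex paths that each have an end adjacent to $W$.

A word over an alphabet $\Sigma$ is *deficient* if it omits some letter of $\Sigma$. A *sweep* is a word that contains every letter, while none of its proper prefixes does. Every word factors into sweeps followed by a deficient, possibly empty, remainder. If $|\Sigma|\ge2$, a sweep is a concatenation of two deficient words.

### One territory

Let $W$ be a nonempty connected set, $Y\subseteq U$, and $\gamma$ a word of colors. Define $F_Y(W,\gamma)$ by starting from $W$ and, for each letter $c$ of $\gamma$, adding all vertices of $Y$ of color $c$ adjacent to the current set. The result is connected, and it is monotone in $W$.

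**Lemma 6.** For every $j\ge1$ there is a constant $f_j$, depending only on $h$ and $j$, with the following property. For all $W,Y$ as above and every set $\Sigma$ of $j$ colors, there are at most $n^{f_j}$ sets $F_Y(W,\gamma)$ with $\gamma\in\Sigma^*$.

*Proof.* We use induction on $j$. For $j=1$ there are at most two sets, because $G[Y]$ is properly colored.

Let $j\ge2$. Discard from $Y$ all vertices whose colors are not in $\Sigma$. Call a word *short* if it is a concatenation of at most $2h+1$ deficient words. Suffixes of short words are short. By induction, from any given connected set, short words produce at most

$$P=(j\,n^{f_{j-1}})^{2h+1}$$

different sets.

Suppose $\gamma$ is not short. Write $\gamma=\alpha\beta$, where $\beta$ consists of the last $h$ sweeps and the remainder. Then $\beta$ is short. Put $W'=F_Y(W,\alpha)$ and $Z=F_Y(W,\gamma)$.

Choose a maximal family of disjoint $h$-vertex paths in $G[Y\setminus W']$, each with an end adjacent to $W'$. Let $X$ be the set of their vertices. By (S), $|X|<h^2$.

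Let $K$ be the component of $G[(W\cup Y)\setminus X]$ that contains $W$. It contains $W'$. Every vertex of $K$ has distance less than $h$ from $W'$ within $K$, since otherwise a shortest path would supply a further member of the family. Each sweep adds all neighbors in $Y$ of the current set. Hence $K\subseteq Z$.

For $x\in X\cap Z$, let $\beta_x$ be the suffix of $\beta$ after the letter that adds $x$. We claim that

$$Z=K\ \cup\bigcup_{x\in X\cap Z}F_Y(\{x\},\beta_x). \tag{2}$$

The right side is contained in $Z$ by monotonicity. Conversely, any $v\in Z\setminus K$ is reached from $W$ by a path whose vertices were added at strictly increasing times. This path contains some $x\in X$. The colors after $x$ on the path form a subsequence of $\beta_x$, so $v\in F_Y(\{x\},\beta_x)$. This proves (2).

For fixed $W$ and $Y$, the set $X$ determines $K$. There are at most $(n+1)^{h^2}$ choices of $X$. Each $x\in X$ contributes either nothing or one of at most $P$ sets to (2). The total number of outcomes is therefore at most

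$$P+\big((n+1)(P+1)\big)^{h^2},$$

which is bounded by a fixed power of $n$. ∎

### Two territories

Now let a letter be a pair (player, color). A word acts on a pair of disjoint connected territories $W_A\ni a_0$ and $W_B\ni b_0$ by executing its moves. We ignore turn order, R1–R3 and the stopping condition, which can only increase the set of outcomes.

**Lemma 7.** For every $j\ge1$ there is a constant $g_j$, depending only on $h,k,j$, with the following property. From any given pair of territories, the words over any given $j$-letter alphabet produce at most $n^{g_j}$ pairs.

*Proof.* Call a move a *contact* if it captures a vertex adjacent to the opponent's current territory.

First consider a word executed without contacts. Let $Y$ be the initially free set, and let $\gamma_A,\gamma_B$ be the players' sequences of calls. We claim that the outcome is

$$\big(F_Y(W_A,\gamma_A),\ F_Y(W_B,\gamma_B)\big).$$

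At a first discrepancy, some vertex of $Y$ adjacent to the mover's territory would already belong to the opponent. There would then be an edge between the territories with at least one end captured during the word. The later capture of its ends would be a contact. This proves the claim. By Lemma 6, contact-free words produce at most $n^{2f_k}$ outcomes from any given pair.

We now use induction on $j$. For $j=1$ there are at most two outcomes. Let $j\ge2$, and factor a word into sweeps, numbered from $1$, and a remainder.

*Each player makes contacts in fewer than $h^2$ sweeps.* By symmetry, it suffices to prove this for B. For each vertex $v$ that he captures, choose as its *parent* a neighbor that he owned just before the capture.

If $v$ is captured in sweep $i\ge2$, its parent was captured in sweep $i$ or $i-1$. Otherwise B would have owned the parent throughout sweep $i-1$. That sweep contains the letter (B, color of $v$), so he would have captured $v$ then.

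Suppose B makes contacts in at least $h^2$ sweeps. Taking every $h$-th of them gives indices $i_1<\dots<i_h$, with $i_1\ge h$ and consecutive differences at least $h$. In sweep $i_\ell$, choose a vertex captured by B that is adjacent to A's territory, and follow parents $h-1$ times. This gives an $h$-vertex path captured by B during sweeps $i_\ell-h+1,\dots,i_\ell$.

These $h$ paths are disjoint. They avoid A's final territory, and each has an end adjacent to it. This contradicts (S).

So fewer than $2h^2$ sweeps contain a contact. Split each of them into two deficient words, and group consecutive contact-free sweeps together. Including the remainder, this cuts the word into at most $6h^2$ pieces, each deficient or contact-free. The number of outcomes is thus at most

$$\big(j\,n^{g_{j-1}}+n^{2f_k}\big)^{6h^2},$$

which is bounded by a fixed power of $n$. ∎

Apply Lemma 7 with $j=2k$. At most $2k^2n^{g_{2k}}$ positions are reachable. Generate them by breadth-first search along legal moves, using the recorded weights to recognize terminal positions.

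Mark the terminal positions won by A. Then repeatedly mark each nonterminal position in which either A is to move and some successor is marked, or B is to move and all successors are marked. The marked positions are exactly those from which A can force a win. This takes polynomial time and proves Theorem 1(b). The same algorithm works without R3. ∎

### The solitaire game

In the solitaire game, a single player must capture the whole graph from a given start vertex within a given number of calls.

**Corollary 8.** Fix $k\ge3$ and a minor-closed class. The solitaire game with $k$ colors is NP-complete on this class if it contains all spiders. Otherwise it is solvable in polynomial time.

*Proof.* Lagoutte and Tavenas [3] proved that Shortest Common Supersequence is NP-complete over three letters, even if no input word has equal consecutive letters or begins with a designated letter. As in [1, Section 3.3], attaching these words as legs to a start vertex of the designated color gives hardness on spiders. Membership in NP is immediate.

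If a spider is excluded, Lemma 6 applies, with $U$ the set of all vertices other than the start. It gives polynomially many reachable territories, and breadth-first search finds a shortest solution. ∎
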